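\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\let\Im\undefined \let\Re\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Quasi-periodic operators on trees at weak disorder]
{A Direct Proof of the Stability of AC Spectra of Quasi-Periodic
Operators on Tree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenman and Warzel showed that the absolutely continuous spectrum of a
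radial quasi-periodic Schr\"odinger operator on a tree survives weak iid
disorder wherever the underlying one-dimensional operator has
Bloch-Floquet states. We give an elementary and self-contained proof. It
works at a fixed energy and follows only the mean and the variance of a
reflection coefficient. No moment condition on the disorder is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the absolutely continuous (AC) spectrum of a
quasi-periodic (QP) operator which is extended radially to a tree and
then perturbed by a weak random potential. The one-dimensional operator is
\begin{equation}\label{eq:1d}
 H(\theta)\,\psi_n=\psi_{n+1}+\psi_{n-1}+U_n\,\psi_n ,
 \qquad U_n:=U(S^n\theta).
\end{equation}
Here $U$ is real and continuous on the torus $\Xi=(\R/2\pi\Z)^\nu$. The
shift $S\theta=\theta+2\pi\alpha$ is ergodic, that is,
$m\cdot\alpha\notin\Z$ for all nonzero $m\in\Z^\nu$. Let $\T$ be the
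rooted tree in which each vertex has $K\ge2$ forward neighbors, and let
$|x|$ be the distance from $x$ to the root $0$. On $\ell^2(\T)$ we study
\begin{equation}\label{eq:tree}
 \widehat H_\lambda(\theta,\omega)\,\psi_x
 =\sum_{y\sim x}\psi_y+\big(\sqrt K\,U_{|x|}+\lambda\,\omega_x\big)\psi_x ,
\end{equation}
with independent, identically distributed (iid) real variables $\omega_x$.

Aizenman and Warzel \cite{AW05} proved that the AC spectrum of
\eqref{eq:tree} is continuous in measure at $\lambda=0$ on any set of
energies where $H$ has Bloch-Floquet (BF) states. Most of the work in
their proof lies in a criterion of Aizenman, Sims and Warzel \cite{ASW}.
That criterion is derived from Kotani theory, the harmonic analysis of a
Lyapunov exponent, fluctuation bounds, and a distributional limit of the
resolvents. It is verified in \cite{AW05} by a uniqueness lemma for the
Schr\"odinger cocycle and by properties of the integrated density of states.

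For $U=0$, stability is due to Klein \cite{Kl}. Other proofs include
\cite{FHS,DS} and the recent short ones of Jak\v si\'c, Last and Warzel
\cite{JLW} and of Jak\v si\'c and Last \cite{JL}. These later proofs use
that the forward resolvent has the same law at every vertex. Once that law
is known to be concentrated, a fixed point equation locates it. In a QP
background the fixed point is replaced by an approximate orbit, whose
errors may accumulate. Their smallness is not enough, since arbitrarily
small continuous changes of $U$ can remove the AC spectrum \cite{AD}.

Here we control that orbit directly. A BF state turns the forward
resolvent into a reflection coefficient $R$ in the unit disc. Without
disorder, every constant $R$ solves the tree recursion. Under disorder of
size $\delta$, branching keeps the variance of $R$ of order $\delta$,
while the mean moves by $O(\delta)$ per generation. We compute this
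displacement and find that, on average, it points towards the center of
the disc. Hence $R$ cannot reach the unit circle, which is where the AC
density vanishes. The tools are an identity for M\"obius maps, the
Cauchy-Schwarz inequality and Weyl's equidistribution theorem. No result
of \cite{AW05} or \cite{ASW} is used.

Several ideas are borrowed. The BF coordinate and the non-resonance
condition come from \cite{AW05}. The geometric view of the recursion is
that of \cite{FHS}, and iteration from a well-chosen boundary condition
appears in \cite{DS}. The displacement is an averaged single-site
$T$-matrix, as in the coherent potential approximation \cite{So}; for a
formal weak-disorder expansion on trees see \cite{MD}. Summing it over
long blocks is the classical method of averaging. The zero-one argument
in Section~\ref{sec:proof} is that of \cite[Lemma~4.1]{AW13}.

\section{Forward resolvents on rooted tree graphs}\label{sec:res}

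After a rescaling and a shift of the energy, \eqref{eq:tree} takes the form
\begin{equation}\label{eq:h}
 h\,\psi_x=K^{-1/2}\sum_{y\sim x}\psi_y+(U_{|x|}+v_x)\,\psi_x
\end{equation}
with iid real $v_x$. This is a bounded perturbation of a multiplication
operator, so the finitely supported functions form a core. Let $h_x$ be
the restriction of $h$ to the subtree $\T_x$ formed by $x$ and its
descendants. For $z=E+i\eta$ in the upper half-plane $\C^+$, the forward
resolvents $\Gamma_x:=(h_x-z)^{-1}(x,x)\in\C^+$ obey the Schur complement
formula
\begin{equation}\label{eq:rec}
 \Gamma_x=\Big(U_{|x|}+v_x-z-\frac1K\sum_{y}\Gamma_y\Big)^{-1}.
\end{equation}
From now on $y$ runs over the forward neighbors of $x$. The recursion may
be started from any boundary condition:

\begin{lemma}\label{lem:trunc}
Let $\gamma_L\in\C^+$. Define $\Gamma^L_x:=\gamma_L$ for $|x|=L$, and
define $\Gamma_x^L$ by \eqref{eq:rec} for $|x|<L$. Then
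$\Gamma^L_x\to\Gamma_x$ as $L\to\infty$.
\end{lemma}

\begin{proof}
We have $\Gamma_x^L=(h_x^L-z)^{-1}(x,x)$, where $h^L_x$ is $h_x$
restricted to the generations below $L$, with $-\gamma_L$ added to the
potential on the last of them. Since $\Im h_x^L\le0$, these resolvents,
extended by zero, have norm at most $1/\eta$. If $f$ has finite support,
then $(h_x^L-z)^{-1}(h_x-z)f=f$ for large $L$. The vectors $(h_x-z)f$ are
dense, so the resolvents converge strongly.
\end{proof}

\section{Bloch-Floquet states and the main result}

\begin{definition}
The operator $H$ has a \emph{conjugate BF pair} at $E\in\R$, with
quasi-momentum $k\in\R$, if there is a continuous $\varphi:\Xi\to\C$ such
that $\phi_n:=e^{ikn}\varphi(S^n\theta)$ solves $H(\theta)\phi=E\phi$,
and $\phi,\overline\phi$ are linearly independent for almost every
$\theta$.
\end{definition}

We write $|\cdot|$ also for Lebesgue measure.

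\begin{theorem}\label{thm:main}
Let $I\subset\R$ be a Borel set such that $H$ has a conjugate BF pair at
almost every $E\in I$. Let the $\omega_x$ be iid with an arbitrary law on
$\R$. Then there is a function $\varepsilon(\lambda)$, tending to zero as
$\lambda\to0$, such that for every $\lambda$ and every $\theta$, almost
surely
\begin{equation}\label{eq:main}
 \Big|\,\sigma_{\rm ac}\big(\widehat H_\lambda(\theta,\omega)\big)
 \cap\sqrt K\,I\,\Big|\ \ge\ \sqrt K\,|I|-\varepsilon(\lambda).
\end{equation}
\end{theorem}

\begin{remarks}
(i) The left side is at most $\sqrt K|I|$. Thus \eqref{eq:main} contains
the main theorem of \cite{AW05}, without its assumption
$\E\log(1+|\omega_0|)<\infty$.

(ii) A remark in \cite{AW05} mentions two further consequences of
\cite{ASW}, concerning weakly correlated potentials and the
$L^1$-continuity of the AC density. We do not address these.
\end{remarks}

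\subsection{Regular energies}
Call $E$ \emph{regular} if $U\not\equiv E$ and $H$ has a conjugate BF
pair at $E$ with
\begin{equation}\label{eq:nonres}
 e^{2ik}\neq e^{2\pi i\,m\cdot\alpha}\qquad\text{for all }m\in\Z^\nu .
\end{equation}
Almost every $E\in I$ is regular. Indeed, as in Aubry duality, $\varphi$
is an eigenfunction with eigenvalue $E$ of the bounded self-adjoint
operator
\[
 \varphi\mapsto e^{ik}\varphi\circ S+e^{-ik}\varphi\circ S^{-1}+U\varphi
\]
on the separable space $L^2(\Xi)$. Each of the countably many $k$ which
violate \eqref{eq:nonres} therefore accounts for at most countably many
energies. We also see that $|E|\le2+\|U\|_\infty$, so $|I|<\infty$.

\subsection{The reflection coefficient}
Fix a regular $E$. The Wronskian $\Im(\phi_{n-1}\overline{\phi_n})$ does
not depend on $n$. It is thus a continuous $S$-invariant function of
$\theta$, hence a constant, and it is not zero. Rescaling $\phi$, and
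conjugating it if necessary, we may assume
$\Im(\phi_{n-1}\overline{\phi_n})=1$. In particular $\varphi$ has no
zeros. Put
\[
 b_n:=\tfrac12|\phi_n|^2,\qquad
 \xi_n:=\frac{\overline{\phi_n}}{\phi_n},\qquad
 g_n(R):=-\frac{\phi_n-R\,\overline{\phi_n}}
               {\phi_{n-1}-R\,\overline{\phi_{n-1}}}\,.
\]
The normalization gives $|\xi_n-\xi_{n-1}|=2/|\phi_n\phi_{n-1}|$ and
\begin{equation}\label{eq:g}
 g_{n+1}(R)=g_{n+1}(0)+\frac{i}{b_n}\,\frac{\xi_nR}{1-\xi_nR}\,,
 \qquad \Im g_{n+1}(0)=\frac1{2b_n}\,.
\end{equation}
So each $g_n$ is a M\"obius map of the open unit disc $\D$ onto $\C^+$.
We define the \emph{reflection coefficient}
$R_x:=g_{|x|}^{-1}(\Gamma_x)\in\D$.

Since $\phi-R\overline\phi$ solves the eigenvalue equation,
$g_n(R)=(U_n-E-g_{n+1}(R))^{-1}$. With $n=|x|$ and $w_x:=\eta+iv_x$, the
recursion \eqref{eq:rec} therefore reads
$g_{n+1}(R_x)=K^{-1}\sum_y g_{n+1}(R_y)+iw_x$. By \eqref{eq:g} this is
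\begin{equation}\label{eq:R}
 \frac{R_x}{1-\xi_nR_x}
 =\frac1K\sum_y\frac{R_y}{1-\xi_nR_y}+\overline{\xi_n}\,b_n\,w_x .
\end{equation}
Note that \eqref{eq:R} yields $R_x\in\D$ for any choice of $R_y\in\D$.
The theorem will follow from a bound at fixed energy.

\begin{proposition}\label{prop:key}
For each regular $E$ there is $\delta_0(E)>0$ with the following
property. If $\eta>0$ and the iid variables $v_x$ satisfy
\begin{equation}\label{eq:delta}
 \E\arctan v_0=0,\qquad
 \delta:=\eta+\E\,(\arctan v_0)^2\le\delta_0(E),
\end{equation}
then $\E|R_x|^2\le\frac12$ for all $x\in\T$ and all $\theta\in\Xi$.
\end{proposition}

\section{Stability of the recursion at a fixed energy}

In this section $E$ is regular, $\E\arctan v_0=0$ and $\delta\le1$. The
positive constants $c,C$, and those implicit in $O(\cdot)$, depend only
on $K$, $H$ and the BF pair. Any further dependence is shown by a
subscript. In particular they do not depend on $\theta$, $n$, $\eta$ or
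the law of $v_0$.

\subsection{A coordinate in which the recursion is almost additive}
The M\"obius maps $\mu_a(u):=u/(1+au)$ satisfy
\begin{gather}
 \mu_a\circ\mu_{a'}=\mu_{a+a'},\qquad \mu_a(du)=d\,\mu_{ad}(u),
 \label{eq:group}\\
 \mu_a(u+u')=\mu_a(u)+\mu_a(u')
 +\mu_a(u)\,\mu_a(u')\,\big[a^2\mu_a(u+u')-2a\big].
 \label{eq:add}
\end{gather}
Write $\langle q_j\rangle:=(K-1)\sum_{j\ge1}K^{-j}q_j$ for the average
over $j\geq1$ with geometric weights. Given a reference point $r\in\D$,
put
\begin{equation}\label{eq:X}
 p_n:=\frac{\xi_n}{1-\xi_nr},\qquad a_n:=\langle p_{n-j}\rangle,\qquad
 X_x:=\mu_{-a_{|x|}}(R_x-r).
\end{equation}
The weights are chosen so that $Ka_{n+1}=a_n+(K-1)p_n$.

Consecutive $\xi_n$ are points of the unit circle at distance at least
$c$, so $|a_n|\le1-c$ at $r=0$. Hence there is $\rho_0\in(0,\frac12]$
such that, for $|r|\le\rho_0$, we have $|a_n(R-r)|\le 1-c$ for all
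$R\in\D$. For such $r$,
\begin{equation}\label{eq:comp}
 c\,|R_x-r|\le|X_x|\le C|R_x-r|,\qquad
 |X_x-(R_x-r)|\le C|R_x-r|^2 .
\end{equation}

Let $y_1,\dots,y_K$ be the forward neighbors of $x$, and let $n=|x|$ and
$s:=\xi_nr$. Subtracting $r/(1-s)$ from \eqref{eq:R} and multiplying by
$(1-s)^2$ gives $\mu_{-p_n}(R_x-r)=u_0+\dots+u_K$, where
\[
 u_0:=\overline{\xi_n}\,(1-s)^2\,b_nw_x,\qquad
 u_i:=K^{-1}\mu_{-p_n}(R_{y_i}-r)\quad(1\le i\le K).
\]
Let $G:=p_n-a_n$, so that $|G|\le C$ and $G/K-p_n=-a_{n+1}$. By
\eqref{eq:group},
\begin{equation}\label{eq:lin}
 X_x=\mu_G(u_0+\dots+u_K),\qquad
 \mu_G(u_i)=X_{y_i}/K\quad(1\le i\le K).
\end{equation}
The potential at $x$, acting alone, contributes
\begin{equation}\label{eq:Y}
 Y_x:=\mu_G(u_0)=\overline{\xi_n}\,(1-s)^2\,t,\qquad
 t:=\mu_B(b_nw_x)=b_n\,\mu_{b_nB}(w_x),
\end{equation}
where, with $\sigma_j:=\xi_{n-j}/\xi_n$,
\[
 B:=\overline{\xi_n}\,(1-s)^2G
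   =\Big\langle\frac{(1-\sigma_j)(1-s)}{1-\sigma_js}\Big\rangle .
\]
At $s=0$,
\begin{equation}\label{eq:B}
 2\Re B=\big\langle|1-\sigma_j|^2\big\rangle\ge c,\qquad
 \partial_sB=-\big\langle(1-\sigma_j)^2\big\rangle .
\end{equation}
After decreasing $\rho_0$, we may thus assume that for $|r|\le\rho_0$ the
numbers $b_nB$ lie in a fixed compact subset of the open right half-plane.

On any such compact set of values $\beta$,
\begin{equation}\label{eq:noise}
 |\E\,\mu_\beta(w_x)|+\E|\mu_\beta(w_x)|^2\le C\delta,\qquad
 \E\Re\mu_\beta(w_x)\ge c\,\delta ,
\end{equation}
with constants depending on the set. To see this, note that for
$w=\eta+iv$ the quantity $|1+\beta w|=|\beta|\,|w+1/\beta|$ is comparable
to $1+|w|$. Let $\chi:=\eta+(\arctan v)^2$. Treating $|v|\le1$ and
$|v|>1$ separately, we find $\mu_\beta(w)=i\arctan v+O(\chi)$,
$|\mu_\beta(w)|^2\le C\chi$ and
\[
 \Re\mu_\beta(w)=\frac{\eta+|w|^2\Re\beta}{|1+\beta w|^2}\ge c\chi .
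\]
Taking expectations gives \eqref{eq:noise}. In particular, the
\emph{drift} $f_n(r):=\E\,Y_x$ is holomorphic in $r$, and
$|f_n(r)|+\E|Y_x|^2\le C\delta$ for $|r|\le\rho_0$.

\begin{lemma}\label{lem:step}
Let $|r|\le\rho_0$. Let the $R_y\in\D$ be iid and independent of $v_x$,
with $|\E X_y|+\E|X_y|^2\le Q\delta$, and let $R_x$ be given by
\eqref{eq:R}. Then
\begin{align*}
 \E X_x&=\E X_y+f_n(r)+O_Q(\delta^{3/2}),\\
 \E|X_x|^2&\le K^{-1}\,\E|X_y|^2+C\delta+O_Q(\delta^{3/2}).
\end{align*}
\end{lemma}

\begin{proof}
Let $A_i:=X_{y_i}/K$ and $Z_i:=\mu_G(u_0+\dots+u_i)$, so that $Z_0=Y_x$
and $Z_K=X_x$. The variable $Z_i$ is the value which $X_x$ takes when
$R_{y_{i+1}},\dots,R_{y_K}$ are replaced by $r$. Hence $|Z_i|\le C$ by
\eqref{eq:comp}. By \eqref{eq:add} and \eqref{eq:lin},
\[
 Z_i=Z_{i-1}+A_i+e_i,\qquad e_i:=Z_{i-1}A_i\,(G^2Z_i-2G).
\]
Suppose that $|\E Z_{i-1}|+\E|Z_{i-1}|^2=O_Q(\delta)$, as is the case for
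$i=1$. Since $Z_{i-1}$ and $A_i$ are independent,
\[
 \|e_i\|_2\le C\|Z_{i-1}\|_2\|A_i\|_2=O_Q(\delta).
\]
It follows that $\|Z_i\|_2=O_Q(\delta^{1/2})$, and then
\[
 |\E e_i|\le C\|Z_{i-1}\|_2\|A_i\|_2\|Z_i\|_2
   +C|\E Z_{i-1}|\,|\E A_i|=O_Q(\delta^{3/2}).
\]
So the hypothesis passes from $Z_{i-1}$ to $Z_i$. Summing over $i$,
\[
 X_x=Y_x+\frac1K\sum_yX_y+e,\qquad
 \|e\|_2=O_Q(\delta),\quad \E e=O_Q(\delta^{3/2}).
\]
The terms other than $e$ are independent. Their sum has mean
$O_Q(\delta)$ and variance $\Var Y_x+K^{-1}\Var X_y$. Both claims follow.
\end{proof}

\subsection{The drift points inward}

\begin{lemma}\label{lem:drift}
There are $\rho\in(0,\rho_0]$, $\kappa>0$ and $N_0$ with the following
property. If $N\ge N_0$ and $\delta$ is small enough, depending on $N$,
then for every set $J$ of $N$ consecutive integers
\[
 \Big|\,r+\sum_{n\in J}f_n(r)\Big|\le\rho-\kappa N\delta
 \qquad\text{whenever }|r|\le\rho .
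\]
\end{lemma}

\begin{proof}
By Cauchy's estimates, $|f_n'(0)|\le C\delta$ and
$f_n(r)=f_n(0)+f_n'(0)\,r+O(\delta|r|^2)$. We average the two
coefficients using Weyl's theorem: as $N\to\infty$,
\begin{equation}\label{eq:weyl}
 \frac1N\sum_{n\in J}e^{2ikn}F(S^n\theta)\to0,\qquad
 \frac1N\sum_{n\in J}F(S^n\theta)\to\int_\Xi F ,
\end{equation}
uniformly in $\theta$, in $J$, and in $F$ from any compact subset of
$C(\Xi)$. The integral refers to normalized Haar measure. For characters
$F$ these are geometric sums, to which \eqref{eq:nonres} and ergodicity
apply. The general case follows by uniform approximation.

From here on $B$ and $t$ are taken at $s=0$. Note that $b_n$, $\sigma_j$,
$B$ and $e^{-2ikn}\overline{\xi_n}$ are fixed continuous functions of
$S^n\theta$.

\emph{The constant term.} Let
$\tau(\beta):=\delta^{-1}\E\,\mu_\beta(w_x)$. By \eqref{eq:Y},
\[
 f_n(0)=\delta\,\overline{\xi_n}\,b_n\,\tau(b_nB)
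       =\delta\,e^{2ikn}F(S^n\theta)
\]
for some $F\in C(\Xi)$. By \eqref{eq:noise} and Cauchy's estimates,
$\tau$ is bounded and Lipschitz on compact subsets of the right
half-plane, uniformly in $\eta$ and in the law of $v_0$. By the
Arzel\`a-Ascoli theorem, $F$ therefore lies in a fixed compact subset of
$C(\Xi)$. So \eqref{eq:weyl} gives
\begin{equation}\label{eq:f0}
 \Big|\sum_{n\in J}f_n(0)\Big|\le\epsilon_NN\delta ,
\end{equation}
where $\epsilon_N\to0$ does not depend on $\theta$, $J$, $\eta$ or the
law of $v_0$.

\emph{The linear term.} Since $\partial_Bt=-t^2$, equations \eqref{eq:Y}
and \eqref{eq:B} give
\[
 f_n'(0)=\E\Big[-2t+t^2\big\langle(1-\sigma_j)^2\big\rangle\Big].
\]
Define a continuous function $q:\Xi\to[0,1]$ by
\[
 q(S^n\theta):=\frac{|\langle(1-\sigma_j)^2\rangle|}
                    {\langle|1-\sigma_j|^2\rangle}\,.
\]
From $1/t=B+1/(b_nw_x)$ we get $\Re t\ge|t|^2\Re B$. Together with
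\eqref{eq:B} and \eqref{eq:noise}, this yields
\begin{equation}\label{eq:damp}
 \Re f_n'(0)\le-2\big(1-q(S^n\theta)\big)\,\E\Re t
            \le-c\,\delta\,\big(1-q(S^n\theta)\big).
\end{equation}

We claim that $q\not\equiv1$. Since
$(1-\sigma_j)^2=-\sigma_j|1-\sigma_j|^2$, we have $q(S^n\theta)<1$
whenever $1,\sigma_1,\sigma_2$ are distinct, that is, whenever
$\xi_n,\xi_{n-1},\xi_{n-2}$ are distinct. Consecutive $\xi$'s always
differ. Moreover $\xi_n\ne\xi_{n-2}$ unless
$\Im(\phi_{n-2}\overline{\phi_n})=E-U_{n-1}$ vanishes. As $U\not\equiv E$,
the claim follows.

Thus $\int_\Xi(1-q)>0$. By \eqref{eq:weyl} and \eqref{eq:damp}, the sum
$\Lambda:=\sum_{n\in J}f_n'(0)$ satisfies $\Re\Lambda\le-cN\delta$ for
large $N$. Also $|\Lambda|\le CN\delta$. Using \eqref{eq:f0} and
$|1+\Lambda|\le1+\Re\Lambda+\frac12|\Lambda|^2$, we obtain for
$|r|\le\rho\le\rho_0$
\[
 \Big|\,r+\sum_{n\in J}f_n(r)\Big|
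 \le\rho-N\delta\,\big(c\rho-C\rho^2-\epsilon_N-CN\delta\big).
\]
Choose $\rho$ so small that $3\kappa:=c\rho-C\rho^2>0$. Then take $N_0$
so large that $\epsilon_N\le\kappa$ for $N\ge N_0$, and require
$CN\delta\le\kappa$.
\end{proof}

\subsection{An invariant bound on the mean and the variance}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Use Lemma~\ref{lem:trunc} with $\gamma_L=g_L(0)$. That is, start
\eqref{eq:R} from $R=0$ on generation $L$. The coefficients within each
generation are then iid, and independent of the potential on the
generations closer to the root. We show that for suitable constants $M,N$
and all small $\delta$, the property
\begin{equation}\label{eq:inv}
 |\E R|\le\rho,\qquad \Var R\le M\delta
\end{equation}
passes from generation $n+N\le L$ to generation $n$.

Take as the reference point $r$ the mean of $R$ on generation $n+N$. By
\eqref{eq:comp}, $|\E X|+\E|X|^2\le CM\delta$ on that generation. Apply
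Lemma~\ref{lem:step} $N$ times, keeping $r$ fixed; each application
provides the hypothesis of the next, with a larger $Q$. For $|x|=n$ we get
\begin{align*}
 \E|X_x|^2&\le C\,(K^{-N}M+1)\,\delta+O_{M,N}(\delta^{3/2}),\\
 \Big|\E X_x-\sum_{l=n}^{n+N-1}f_l(r)\Big|
   &\le CM\delta+O_{M,N}(\delta^{3/2}).
\end{align*}
The first bound and \eqref{eq:comp} give
\[
 \Var R_x\le\E|R_x-r|^2
 \le C_1(K^{-N}M+1)\,\delta+O_{M,N}(\delta^{3/2}),
\]
with $C_1$ independent of $M$ and $N$. Fix $M:=3C_1$. If $K^N\ge M$ and
$\delta$ is small, the right side is at most $M\delta$. In that case
$|\E R_x-r-\E X_x|\le CM\delta$ by \eqref{eq:comp}. For $N\ge N_0$, the
second bound and Lemma~\ref{lem:drift} now give
\[
 |\E R_x|\le\rho-\kappa N\delta+C_2M\delta+O_{M,N}(\delta^{3/2}),
\]
with $C_2$ independent of $N$. Fix $N\ge N_0$ with $K^N\ge M$ and
$\kappa N>C_2M$. Then $|\E R_x|\le\rho$ for small $\delta$, and
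\eqref{eq:inv} is reproduced.

Since \eqref{eq:inv} holds on generation $L$, it holds at $x$ whenever
$L-|x|$ is a positive multiple of $N$. Letting $L\to\infty$ through such
values, we conclude by bounded convergence that
$\E|R_x|^2\le\rho^2+M\delta\le\frac12$ for small $\delta$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first center the disorder. The function
$\Delta\mapsto\E\arctan(K^{-1/2}\lambda\omega_0-\Delta)$ is continuous,
strictly decreasing and changes sign, so it has a unique zero
$\Delta_\lambda$. It converges pointwise to $-\arctan\Delta$ as
$\lambda\to0$, so $\Delta_\lambda\to0$. With
$v_x:=K^{-1/2}\lambda\omega_x-\Delta_\lambda$ in \eqref{eq:h}, we have
\[
 \widehat H_\lambda=\sqrt K\,(h+\Delta_\lambda),\qquad
 \E\arctan v_0=0,\qquad
 \delta_\lambda:=\E(\arctan v_0)^2\to0 .
\]
Let $I_\lambda$ be the set of regular $E\in I$ with
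$\delta_0(E)>\delta_\lambda$. Outer Lebesgue measure $|\cdot|^*$ is
continuous along increasing sequences of sets, so $|I_\lambda|^*\to|I|$.

Fix $\lambda$ and $\theta$. Herglotz functions have finite boundary values
almost everywhere. By Fubini's theorem, for almost every $E$ all the limits
$\Gamma_x(E+i0)$ almost surely exist and are finite. Let $E\in I_\lambda$
be such an energy. If $\Gamma_x(E+i0)$ is real, then $|R_x|\to1$ as
$\eta\downarrow0$. By Proposition~\ref{prop:key}, this event has
probability at most $\frac12$.

At $\eta=0$, the recursion \eqref{eq:rec} shows that $\Gamma_x\neq0$ and
\[
 \Im\Gamma_x=|\Gamma_x|^2\,\frac1K\sum_y\Im\Gamma_y .
\]
So if $\Gamma_0(E+i0)$ is real, then so are the $K^n$ independent
variables $\Gamma_x(E+i0)$ with $|x|=n$. This has probability at most
$2^{-K^n}$ for every $n$, hence probability zero.

The measurable set of those $E\in I$ for which $\Im\Gamma_0(E+i0)>0$
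almost surely thus has measure at least $|I_\lambda|^*$. Now
$\pi^{-1}\Im\Gamma_0(E+i0)$ is the AC density of the spectral measure of
$h$ at the root. By Fubini's theorem,
$|\sigma_{\rm ac}(h)\cap I|\ge|I_\lambda|^*$ almost surely. Undoing the
shift and the rescaling, we obtain \eqref{eq:main} with
\[
 \varepsilon(\lambda):=\sqrt K\,\Big(|I|-|I_\lambda|^*
   +\big|I\setminus(I+\Delta_\lambda)\big|\Big).
\]
This tends to zero, because $|I|<\infty$ and translations act
continuously on $L^1(\R)$.
\end{proof}

\end{document}
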